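\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Be}{\mathalpha}{cyrletters}{"42}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AK}{\mathbb{A}_K}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\br}{\mathrm{Br}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ssu}{\mathrm{ssu}}
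\newcommand{\un}{\mathrm{u}}

\title{Short proofs of local-global results for homogeneous spaces over two-dimensional geometric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Izquierdo and Lucchini Arteche showed that, over fields such as finite extensions of $\CC((t))(x)$ or $\CC((x,y))$, the Brauer-Manin obstruction does not decide whether a homogeneous space with connected stabilizers has a rational point, whereas the same obstruction on a torsor under a quasi-trivial torus does, and so does descent under tori. We give simpler proofs of these three theorems. Our counter-example has constant Brauer group and is verified by a parity count. Our torsor is obtained by a single restriction of scalars, with no gerbe, no obstruction class and no local hypothesis. In particular, the recent strengthening by Gambardella and Linh comes with the proof.
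\end{abstract}

\section{Introduction}

Over a number field, the Brauer group decides whether a homogeneous space of a connected linear group with connected stabilizers has a rational point. This is due to Sansuc for principal homogeneous spaces (cf.~\cite{San}) and to Borovoi in general (cf.~\cite{Bo96}).

The question can also be asked over a field $K$ of either of the following kinds (precise definitions are in Section \ref{sec prelim}):
\begin{itemize}
\item[(a)] a function field in one variable over $\CC((t))$;
\item[(b)] the fraction field of a two-dimensional henselian local domain, for example a finite extension of $\CC((x,y))$.
\end{itemize}
The analogue of Sansuc's theorem was proved by Colliot-Th\'el\`ene/Harari in case (a) (cf.~\cite{CH}) and by Izquierdo in case (b) (cf.~\cite{Izq}). Izquierdo/Lucchini Arteche then found that the analogue of Borovoi's theorem is false, and showed how to repair it (cf.~\cite[Thms.~1.1--1.3]{ILA}). The purpose of this article is to give simpler proofs of their three main theorems. The first one is the negative result.

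\begin{thm}[Consequence of Theorem \ref{thm counter} and Example \ref{exa fields}]\label{mt1}
There are fields $K$ of both types carrying a homogeneous space $Z$ of $\SL_{13}$ with toric stabilizers such that $Z(K_v)\neq\emptyset$ for every discrete valuation $v$ of $K$ and $Z(\AK)^{\br(Z)}\neq\emptyset$, but $Z(K)=\emptyset$.
\end{thm}

The proof in \cite{ILA} starts from a torsor under a torus that Colliot-Th\'el\`ene/Parimala/Suresh showed to be non-trivial by means of higher reciprocity laws (cf.~\cite{CPS}). It produces $Z$ from a gerbe, finds the non-constant class of $\br(Z)$ by using \cite{CT} and three auxiliary varieties, and evaluates this class at a well-chosen place. We insert one extra factor in the equation of \cite{CPS}, after which there is no non-constant class left to evaluate. The space $Z$ is an explicit quotient, and its local and global points are treated by hand, without using any result of \cite{CPS} or \cite{CT}. A similar modification of a multinorm equation is due to Mishra (cf.~\cite[Cor.~7.12]{Mi}), and Bayer-Fluckiger/Parimala observed that such equations have constant unramified Brauer group (cf.~\cite[\S1, \S12]{BP}).

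The second theorem provides an obstruction that does work.

\begin{thm}[Consequence of Lemma \ref{lem conn}, Proposition \ref{prop W} and Theorem \ref{thm obst}]\label{mt2}
Let $K$ be of type (a) or (b), and let $Z$ be a homogeneous space of a connected linear $K$-group, with connected geometric stabilizers. There is a torsor $W\to Z$ under a quasi-trivial torus such that
\[Z(K)\neq\emptyset\iff W(\AK)^{\br(W)}\neq\emptyset.\]
\end{thm}

In \cite{ILA}, one assumes in addition that $Z$ has points in all completions. Together with a local-global principle for the Brauer group, this trivializes a push-forward of the Springer gerbe of $Z$, and \cite[Thm.~3.4]{DLA} converts the resulting morphism of gerbes into $W$. Gambardella/Linh recently removed the local assumption (cf.~\cite{GL}). Their torsors come from the theory of extended types: one kills an obstruction class in $H^2$ by \cite[Lem.~3.7]{BCS}, and then completes a diagram in a derived category (cf.~\cite[\S3]{GL}).

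Our point is that no obstruction class needs to be considered. Over a finite extension $L$ for which $Z_L=G_L/H$, the characters of $H$ define an obvious torsor under a split torus, and we take for $W$ its restriction of scalars along $Z_L\to Z$. As in \cite{Bo96}, \cite{BCS} and \cite{ILA}, we then fiber $W$ over a torsor under a torus. The fibers are handled by a short cochain computation. The only arithmetic inputs are the three facts on \emph{principal} homogeneous spaces recalled in Theorem \ref{thm inputs}, on which \cite{ILA} relies as well.

The same fibration gives the third theorem.

\begin{thm}[Consequence of Lemma \ref{lem conn} and Theorem \ref{thm descent}]\label{mt3}
Let $K$ and $Z$ be as in Theorem \ref{mt2}. If some adelic point of $Z$ survives descent under all tori, then $Z(K)\neq\emptyset$.
\end{thm}

In \cite{ILA}, this is deduced from a comparison of obstructions on arbitrary varieties, which rests on a theorem about towers of torsors (cf.~\cite[Thms.~6.4, A.1]{ILA}). We neither use nor reprove those two general results: Rosenlicht's lemma is enough here.

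\section{Notation and preliminaries}\label{sec prelim}

\paragraph*{Fields}
We work in the generality of \cite{ILA}. Let $A$ be a normal, excellent, henselian local domain whose residue field $F$ is algebraically closed of characteristic $0$. Let $\cX$ be a regular integral scheme of dimension $2$, projective and surjective over $\mathrm{Spec}(A)$, whose special fiber $X_0$ is a strict normal crossings divisor. We write $K$ for its function field, $\Gamma$ for $\mathrm{Gal}(\bar K/K)$, and $X$ for $\cX\setminus X_0$. The field $K$ is \emph{of type (a)} if $A$ is a discrete valuation ring and $X$ is a smooth geometrically integral curve over its fraction field. It is \emph{of type (b)} if $\dim A=2$ and $\cX\to\mathrm{Spec}(A)$ is birational. From now on, $K$ is of one of these types.

We record two elementary facts. First, every discrete valuation $v$ of $K$ has a center on $\cX$. Indeed, $A^\times$ is divisible and generates $A$ additively, so that $v\geq0$ on $A$, and $\cX$ is proper over $A$. Second, an integral curve $D\subset\cX$ not contained in $X_0$ is finite over $A$, being proper with finite special fiber. Hence $D$ is the spectrum of a henselian local ring with residue field $F$. It has a single closed point, and its units are squares.

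\paragraph*{Brauer-Manin obstruction}
The set $Z(\AK)$ of adelic points of a $K$-variety $Z$ is formed with respect to the set $X^{(1)}$ of codimension $1$ points of $X$. For $v\in X^{(1)}$ one has $\br(K_v)\cong\Q/\Z$, and the local invariants of a class in $\br(K)$ add up to zero (cf.~\cite[Prop.~2.1]{CH}, \cite[Thm.~1.6]{Izq}). Summing local invariants gives a pairing $Z(\AK)\times\br(Z)\to\Q/\Z$, functorial in $Z$, which vanishes on $Z(K)$ and on the image $\br_0(Z)$ of $\br(K)$. We write $Z(\AK)^B$ for the set of points orthogonal to $B\subset\br(Z)$, and we put
\begin{align*}
\br_1(Z)&:=\ker\big(\br(Z)\to\br(\bar Z)\big),\\
\Be(Z)&:=\{\alpha\in\br_1(Z): \alpha_{K_v}\in\br_0(Z_{K_v})\text{ for all }v\in X^{(1)}\}.
\end{align*}
A class in $\Be(Z)$ takes the same value on all adelic points.

\paragraph*{Algebraic groups and homogeneous spaces}
A torus is \emph{quasi-trivial} if its character lattice is a permutation module. Torsors under such a torus over a field are trivial by Hilbert's Theorem 90. We will use the following known results.

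\begin{thm}\label{thm inputs}
\begin{itemize}
\item[(i)] If $G$ is a semisimple simply connected $K$-group, then $H^1(K,G)=1$.
\item[(ii)] If $G$ is a semisimple $K$-group with center $\mu$, then the connecting map $H^1(K,G/\mu)\to H^2(K,\mu)$ is surjective.
\item[(iii)] If $V$ is a torsor under a $K$-torus and $V(\AK)^{\Be(V)}\neq\emptyset$, then $V(K)\neq\emptyset$.
\end{itemize}
\end{thm}

The field $K$ has cohomological dimension $2$, and period equals index over its finite extensions (cf.~\cite[\S5]{HHK} for type (a) and \cite[Thm.~1.4]{CGP} for type (b)). Part (i) is then \cite[Thms.~1.2, 1.4]{CGP}. Part (ii) is \cite[Thm.~2.1]{CGP} for simply connected $G$; the general case follows by passing to the simply connected cover, because $H^2(K,-)$ is right exact on finite modules. Part (iii) is \cite[Cor.~8.3]{CH} and \cite[Thm.~4.2]{Izq}.

For a linear group $G$, let $G^\un$ be the unipotent radical of $G^\circ$, let $G^\sss$ be the derived group of $G^\circ/G^\un$, and let $G^\ssu\subset G^\circ$ be the preimage of $G^\sss$. Thus $G^\ssu$ has no non-trivial characters, and $G^\tor:=G^\circ/G^\ssu$ is a torus. For a homogeneous space of a connected linear group $G$ with geometric stabilizer $\bar H$, we consider Borovoi's condition
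\begin{equation}\label{eq hyp}
G^\sss\text{ is simply connected and }\bar H/\bar H^\ssu\text{ is commutative.}
\end{equation}

\begin{lem}[cf.~{\cite[Lem.~5.2]{Bo96}}]\label{lem conn}
If $\bar H$ is connected, then \eqref{eq hyp} holds after replacing $G$ by a finite cover.
\end{lem}

\begin{proof}
Take a Levi decomposition $G=G^\un\rtimes M$. Let $M'$ be the product of the connected center of $M$ and the simply connected cover of $M^\sss$. Then $G^\un\rtimes M'\to G$ is an isogeny with central kernel $C$. The new stabilizer $H'$ equals $(H')^\circ C$. So $H'/(H')^\ssu$ is generated by a torus and a central subgroup, and is commutative.
\end{proof}

\section{Groups and stabilizers without characters}

In this section we treat the fibers of the map that will appear in Section \ref{sec obst}. The statement is \cite[Prop.~3.1]{ILA}. The ideas in the proof go back to Springer, Douai and Borovoi (cf.~\cite{Spr}, \cite{Dou}, \cite{Bo93}); we apply them directly inside $G(\bar K)$, which dispenses with non-abelian $H^2$.

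\begin{pro}\label{prop fiber}
Let $Z$ be a homogeneous space of $G$ with geometric stabilizer $\bar H$. If $G=G^\ssu$, $\bar H=\bar H^\ssu$ and $G^\sss$ is simply connected, then $Z(K)\neq\emptyset$.
\end{pro}

\begin{proof}
Let $z\in Z(\bar K)$ have stabilizer $\bar H$, and put $U:=\bar H^\un$. To a locally constant map $g:\Gamma\to G(\bar K)$ with $g_\sigma\sigma(z)=z$, we attach the semilinear automorphisms $f_\sigma:x\mapsto g_\sigma\sigma(x)g_\sigma^{-1}$ of $\bar H$ and the elements $h_{\sigma,\tau}:=g_\sigma\sigma(g_\tau)g_{\sigma\tau}^{-1}$ of $\bar H(\bar K)$. They satisfy
\[f_\sigma f_\tau=\mathrm{int}(h_{\sigma,\tau})f_{\sigma\tau},\qquad f_\sigma(h_{\tau,\upsilon})h_{\sigma,\tau\upsilon}=h_{\sigma,\tau}h_{\sigma\tau,\upsilon}.\]
If $a:\Gamma\to\bar H(\bar K)$ is locally constant, then replacing $g_\sigma$ by $a_\sigma g_\sigma$ replaces $h_{\sigma,\tau}$ by
\begin{equation}\label{eq change}
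a_\sigma f_\sigma(a_\tau)h_{\sigma,\tau}a_{\sigma\tau}^{-1}.
\end{equation}
It is enough to reach $h=1$. Indeed, $g$ is then a cocycle, and $H^1(K,G)=1$ by Theorem \ref{thm inputs}(i) and the triviality of $H^1(K,G^\un)$. So $g_\sigma=b^{-1}\sigma(b)$ for some $b\in G(\bar K)$, and $bz$ is a rational point.

Choose a pinning $e$ of the semisimple group $\bar H/U$. The pair $(z,e)$ is defined over a finite extension of $K$, and $\bar H$ acts transitively on pinnings. We can therefore start with a locally constant $g$ such that $g_\sigma$ carries $\sigma(z,e)$ to $(z,e)$. Then $h_{\sigma,\tau}$ fixes $e$, so it is central modulo $U$. Thus $f$ defines a $K$-form of $\bar H/U$, and $h$ defines a $2$-cocycle with values in its center. By Theorem \ref{thm inputs}(ii), there is a cochain $a$ with $a_\sigma f_\sigma(a_\tau)a_{\sigma\tau}^{-1}=h_{\sigma,\tau}^{-1}$ modulo $U$. By \eqref{eq change}, we may now assume that $h$ has values in $U$.

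Let $(U_i)$ be the derived series of $U$. If $h$ has values in $U_i$, then $f$ defines a $K$-form of $U_i/U_{i+1}$, necessarily a power of $\ga$, and $h$ defines a $2$-cocycle with values in it. Since $H^2(K,\ga)=0$, we can use \eqref{eq change} to move $h$ into $U_{i+1}$. After finitely many steps, $h=1$.
\end{proof}

\section{A counter-example with constant Brauer group}

The following result sharpens \cite[Thm.~4.1]{ILA}, under the same hypothesis.

\begin{thm}\label{thm counter}
Suppose that $X_0$ has three components $L_1,L_2,L_3$, any two of which meet transversally in exactly one point. Then there is a homogeneous space $Z$ of $\SL_{13,K}$ such that:
\begin{itemize}
\item[(i)] the geometric stabilizers are tori;
\item[(ii)] $Z(K_v)\neq\emptyset$ for every discrete valuation $v$ of $K$;
\item[(iii)] $\br(Z)=\br_0(Z)$, and $Z(\AK)^{\br(Z)}=Z(\AK)\neq\emptyset$;
\item[(iv)] $Z(K)=\emptyset$.
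\end{itemize}
\end{thm}

\begin{exa}\label{exa fields}
For type (a), take for $\cX$ the plane cubic $xyz=t(x^3+y^3+z^3)$ over $\CC[[t]]$. For type (b), take the blow-up of the maximal ideal of $A=\CC[[x,y,z]]/(xyz-x^4-y^4-z^4)$. In both cases, $\cX$ is covered by three charts $xy=t(1+x^n+y^n)$, with $n=3$ or $4$, in which $X_0$ is given by $t=0$. So $\cX$ is regular and $X_0$ is a triangle. The second ring $A$ is normal, being an isolated hypersurface singularity.
\end{exa}

In Steps 1--3 of the proof, we construct a torsor $V$ under a torus that has points everywhere locally but not globally. In Step 4 we turn it into a homogeneous space of $\SL_{13}$, whose Brauer group is computed in Step 5.

\begin{proof}[Proof of Theorem \ref{thm counter}]
\emph{Step 1: Writing down the equation.} For $\{i,j,k\}=\{1,2,3\}$, put $m_k:=L_i\cap L_j$. These points are distinct since $X_0$ has normal crossings. Semi-local rings have trivial Picard group, so any divisor on $\cX$ has an equation near any given finite set of points. As in \cite[\S5]{CPS}, we choose successively equations $\pi_i\in K^\times$ of $L_i$ near $\{m_1,m_2,m_3\}$. Write $\Delta_i$ for the support of $\mathrm{div}(\pi_i)$.

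Take any $\pi_1$. As $m_1\notin\Delta_1$, neither $L_2$ nor $L_3$ lies in $\Delta_1$, and the finite set $\Delta_1\cap L_3$ is disjoint from $L_2$. We require $\pi_2$ to be an equation of $L_2$ also near this set and near the generic points of $\Delta_1$. Then $\Delta_1\cap\Delta_2$ is finite and disjoint from $L_3$. We require $\pi_3$ to be an equation of $L_3$ also near $\Delta_1\cap\Delta_2$. As a result,
\begin{equation}\label{eq unit}
\text{at every point of $\cX$, at least one of $\pi_1,\pi_2,\pi_3$ is a unit.}
\end{equation}

Next, let $D\not\subset X_0$ be an integral curve whose closed point is none of the $m_i$. Let $u$ be an equation of $D$ near the $m_i$ and near the generic points of $D$ and $X_0$. Then $u$ is not a square in $K$, and it is a unit at the $m_i$ and at the generic points of $X_0$. Set
\[c:=u\pi_1\pi_2\pi_3,\qquad a_i:=c/\pi_i,\qquad\text{so that}\qquad a_1a_2a_3=uc^2.\]
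Let $V$ be the affine variety
\[(x_1^2-a_1y_1^2)(x_2^2-a_2y_2^2)(x_3^2-a_3y_3^2)=c.\]
It is a torsor under the kernel $Q$ of the product of norms $\prod_iR_{K(\sqrt{a_i})/K}\gm\to\gm$. (The equation of \cite{CPS} is the one with $u=1$.)

\medskip
\emph{Step 2: Finding local points on $V$.} Let $v$ be a discrete valuation of $K$, with center $\xi\in\cX$. The non-zero values of the form $x^2-a_iy^2$ over $K_v$ make up a group, which contains $a_i$ because $-1$ is a square. As $c=a_i\pi_i$, it suffices to show that some $\pi_i$ is a value of one of the three forms.

Suppose first that $\xi$ is not a generic point of $X_0$. Its closure is then a closed point or a curve not contained in $X_0$. By \eqref{eq unit}, some $\pi_i$ is a unit at the closed point of this closure. It is therefore a non-zero square in the residue field of $\xi$, and a square in $K_v$ by Hensel's lemma.

Suppose now that $\xi$ is a generic point of $X_0$. Since $v(a_1a_2a_3)=v(uc^2)$ is even, some $v(a_j)$ is even. By Tsen's theorem and Hensel's lemma, $x^2-a_jy^2$ represents all units of $K_v$, and some $\pi_i$ is a unit by \eqref{eq unit}.

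Thus $V(K_v)\neq\emptyset$. For $v\in X^{(1)}$ we are in the first case, and the point obtained has coordinates among $0$, $1$ and $\sqrt{-\pi_i}$. It is integral for almost all $v$, so $V(\AK)\neq\emptyset$.

\medskip
\emph{Step 3: Showing that $V(K)=\emptyset$.} Suppose that $c=f_1f_2f_3$, where $f_i$ is a value of $x^2-a_iy^2$ over $K$. Let $v_i$ be the valuation along $L_i$. We claim that, for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{eq parity}
v_k(f_k)\equiv0\quad\text{and}\quad v_i(f_k)\equiv v_j(f_k)\pmod 2.
\end{equation}
This is a contradiction: the homomorphism $v_1+v_2+v_3$ is then even on each $f_k$, while it takes the value $3$ on $c$.

By symmetry, it suffices to prove that $v_1(f_1)\equiv0$ and $v_1(f_3)\equiv v_2(f_3)$. We use the following observation: if $a$ is a unit for a discrete valuation and $x^2-ay^2$ has odd valuation, then $a$ is a square in the residue field. The completed local ring of $\cX$ at $m_3$ is the factorial ring $\mathcal{O}=F[[s,t]]$, where $s=\pi_1$ and $t=\pi_2$. Up to units of $\mathcal{O}$, which are squares, we have
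\[a_1=t,\qquad a_2=s,\qquad a_3=c=st.\]
Since $t$ is not a square in $F((t))$, the observation shows that $v_1(f_1)$ is even.

Let $p$ be a prime element of $\mathcal{O}$, not dividing $st$, at which $f_3$ has odd order. Since $c$ is prime to $p$, one of $f_1,f_2$ also has odd order at $p$. So $st$ and one of $s,t$ are squares in the fraction field of $\mathcal{O}/p$, and hence $s$ is a square there. The order of $s$ in the normalization of $\mathcal{O}/p$ is thus even. This order is the length of $\mathcal{O}/(p,s)$, that is, the $t$-adic order of $p(0,t)$. Consequently, $p$ is a square in $F((t))((s))$.

Factoring $f_3$ into primes, we deduce that $s^{v_1(f_3)}t^{v_2(f_3)}=x^2-sty^2$ for some $x,y\in F((t))((s))$. The leading monomial of a non-zero square has two even exponents, and its product with $st$ has two odd exponents. So the leading terms on the right do not cancel, and $v_1(f_3)\equiv v_2(f_3)$. This proves \eqref{eq parity}.

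\medskip
\emph{Step 4: Defining $Z$.} The group $\Gamma$ acts on the octahedron whose three pairs of opposite vertices are $(i,\pm\sqrt{a_i})$. Orient its edges and faces by increasing $i$. Its surface is a $2$-sphere, so the chain complex gives an exact sequence
\[0\to\Z(\varepsilon)\to C_2\to C_1\to C_0\to\Z\to0,\]
where $C_2,C_1,C_0$ are permutation modules of ranks $8,12,6$ and $\varepsilon$ is the orientation character. Swapping one pair of opposite vertices reverses the orientation. Hence $\varepsilon$ is the character of $K(\sqrt{a_1a_2a_3})=K(\sqrt u)$, which is non-trivial.

The kernel of $C_0\to\Z$ is the cocharacter lattice of $Q$. Let $R$ and $S$ be the tori with cocharacter lattices $C_1$ and $C_2/\Z(\varepsilon)$. Writing $\hat S$ for the character lattice, we get exact sequences
\[1\to S\to R\to Q\to1,\qquad 0\to\hat S\to \mathrm{Hom}(C_2,\Z)\to\Z(\varepsilon)\to0.\]
As $\Z(\varepsilon)^\Gamma=0$ and $\mathrm{Hom}(C_2,\Z)$ is a permutation module, the second one gives
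\begin{equation}\label{eq H1}
H^1(K,\hat S)=0.
\end{equation}

The torus $R$ is quasi-trivial of dimension $12$, so it embeds in $\mathrm{GL}_{12}\subset\SL_{13}$. It acts on $V$ through $Q$. We define
\[Z:=(\SL_{13}\times V)/R,\qquad\text{where }r\cdot(g,x)=(gr^{-1},rx).\]
Since $\bar V\cong\bar R/\bar S$, we have $\bar Z\cong\SL_{13,\bar K}/\bar S$, which is (i). The morphism $V\to Z$ and Step 2 give (ii) and $Z(\AK)\neq\emptyset$. The projection $P:=\SL_{13}\times V\to Z$ is an $R$-torsor, so it is surjective on $K$-points, and Step 3 gives (iv).

\medskip
\emph{Step 5: Computing the Brauer group.} Sansuc's exact sequence for this torsor (cf.~\cite[Prop.~6.10]{San}) is the sequence of Galois modules
\[0\to\bar K[Z]^\times/\bar K^\times\to\bar K[P]^\times/\bar K^\times\to\hat R\to\pic(\bar Z)\to\pic(\bar P).\]
Here $\bar K[P]^\times/\bar K^\times=\hat Q\subset\hat R$ and $\pic(\bar P)=0$. So $\bar K[Z]^\times=\bar K^\times$ and $\pic(\bar Z)\cong\hat S$. The Hochschild-Serre spectral sequence then embeds $\br_1(Z)/\br_0(Z)$ in $H^1(K,\hat S)$, which vanishes by \eqref{eq H1}. Finally, as in \cite[\S4]{ILA}, the $\bar S$-torsor $\SL_{13,\bar K}\to\bar Z$ has a rational section, so $\br(\bar Z)$ injects into $\br(\SL_{13,\bar K})$, which is zero (cf.~\cite{Gi}). Hence $\br(Z)=\br_0(Z)$, and (iii) follows.
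\end{proof}

\begin{rem}
Let $K$ be of type (a) or (b), and let $K'/K$ be a finite extension to which Theorem \ref{thm counter} applies. Weil restriction from $K'$ to $K$ preserves the conclusions of Steps 2 and 3, the quasi-triviality of $R$ and, by Shapiro's lemma, the equality \eqref{eq H1}. The same quotient, with a larger $\SL_n$, is therefore a counter-example over $K$, as anticipated in \cite[Rem.~4.3]{ILA}. By Example \ref{exa fields}, this applies to $\CC((t))(x)$ and $\CC((x,y))$.
\end{rem}

\section{An obstruction obtained by restriction of scalars}\label{sec obst}

Let $Z$ be a homogeneous space of a connected linear $K$-group $G$, let $\bar H$ be the stabilizer of a point $z\in Z(\bar K)$, and assume \eqref{eq hyp}. A torsor $W\to Z$ under a torus $T$ is \emph{equivariant} if the action of $G$ on $Z$ is lifted to an action on $W$ commuting with $T$. In that case, $W$ is homogeneous under $G\times T$, and $\bar H$ acts on the fiber over $z$ through a homomorphism $\rho:\bar H\to\bar T$. We look for a torsor such that
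\begin{equation}\label{eq rho}
\ker(\rho)\cap\bar G^\ssu=\bar H^\ssu.
\end{equation}
The inclusion $\supset$ is automatic, because $\bar H^\ssu$ has no non-trivial characters.

\begin{pro}\label{prop W}
There is an equivariant torsor $W\to Z$ under a quasi-trivial torus that satisfies \eqref{eq rho}.
\end{pro}

\begin{proof}
The commutative group $\bar H/\bar H^\ssu$ has a torus as neutral component, so it is diagonalizable. Hence there is a homomorphism $\chi:\bar H\to\gm^r$ with kernel $\bar H^\ssu$. Let $L/K$ be a finite extension over which $z$ and $\chi$ are defined. Then $Z_L=G_L/H$, where $H$ is the stabilizer of $z$. Pushing the $H$-torsor $G_L\to Z_L$ along $\chi$ gives an equivariant $\gm^r$-torsor $Y\to Z_L$, and $H$ acts on its fiber over $z$ through $\chi$.

The morphism $R_{L/K}Y\to R_{L/K}Z_L$ is a torsor under $T:=R_{L/K}\gm^r$, compatible with the action of $G\subset R_{L/K}G_L$. Pull it back along the diagonal embedding of $Z$:
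\[W:=Z\times_{R_{L/K}Z_L}R_{L/K}Y.\]
Over $\bar K$, this is the fiber product over $\bar Z$ of the conjugates of $Y$. So $\chi$ is one of the components of $\rho$, and $\ker(\rho)\subset\ker(\chi)=\bar H^\ssu$.
\end{proof}

\begin{pro}\label{prop V}
Let $W\to Z$ be an equivariant $T$-torsor satisfying \eqref{eq rho}. There are a homomorphism of $K$-tori $T\to Q$, a $Q$-torsor $V$ over $K$, and a $T$-equivariant morphism $q:W\to V$ which is surjective on $K$-points.
\end{pro}

\begin{proof}
Put $N:=G^\ssu$ and $G':=G\times T$, so that $N$ is normal in $G'$ and $G'/N$ is a torus. Let $q$ be the natural $G'$-equivariant map from $W$ to $V:=\mathrm{Spec}(K[W]^N)$. Let $w\in W(\bar K)$ lie over $z$, with stabilizer $H'\subset\bar G'$. The quotient $\bar G'/\bar NH'$ is a torus, hence affine, and its ring of functions is $\bar K[W]^N$. So, over $\bar K$, the map $q$ is the projection $\bar G'/H'\to\bar G'/\bar NH'$.

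It follows that $V$ is a torsor under a quotient $Q$ of $G'/N$, and that the fiber of $q$ over a $K$-point is a homogeneous space of $N$. Its geometric stabilizers are conjugate in $\bar G'$ to the stabilizer of $w$ in $\bar N$, which is $\ker(\rho)\cap\bar N=\bar H^\ssu$. By Proposition \ref{prop fiber}, this fiber has a $K$-point.
\end{proof}

\begin{thm}\label{thm obst}
Let $Z$ satisfy \eqref{eq hyp}, and let $W\to Z$ be any equivariant torsor under a quasi-trivial torus satisfying \eqref{eq rho}. Then
\[Z(K)\neq\emptyset\iff W(\AK)^{\br(W)}\neq\emptyset\iff W(\AK)^{\Be(W)}\neq\emptyset.\]
\end{thm}

\begin{proof}
A $K$-point of $Z$ lifts to $W$ by Hilbert's Theorem 90, which gives the implications from left to right. Conversely, $q$ maps $W(\AK)^{\Be(W)}$ into $V(\AK)^{\Be(V)}$. If the former set is non-empty, then $V(K)\neq\emptyset$ by Theorem \ref{thm inputs}(iii). So $W(K)\neq\emptyset$ by Proposition \ref{prop V}, and $Z(K)\neq\emptyset$.
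\end{proof}

Together with Lemma \ref{lem conn} and Proposition \ref{prop W}, this proves Theorem \ref{mt2}. It also gives the theorem of \cite{GL} on homogeneous spaces satisfying \eqref{eq hyp}.

\begin{rem}
Condition \eqref{eq rho} says that $\bar H/\bar H^\ssu$ injects into $\bar G^\tor\times\bar T$. The torsor used in \cite{ILA} has this property, so \cite[Thm.~5.3]{ILA} is a special case of Theorem \ref{thm obst}.

Local points, as assumed there, serve to control the field $L$. Isomorphism classes of equivariant $\gm$-torsors over $\bar Z$ correspond to characters of $\bar H$. Let $L_0$ be the splitting field of this Galois module. Each such torsor has automorphism group $\bar K^\times$, so the obstruction to defining it over $L_0$ lies in $\br(L_0)$. This obstruction dies over any extension in which $Z$ has a point, since one can rigidify the torsor at that point. Now $\br(L_0)$ injects into the product of the Brauer groups of the completions at the codimension $1$ points of a regular projective model (cf.~\cite[Prop.~2.1]{CPS}). If $Z$ has points in these completions, then $Y$ can be defined over $L_0$, and the formula for $W$ can be used with $L=L_0$.
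\end{rem}

\section{The descent obstruction with respect to tori}

Let $Z(\AK)^\tor$ be the set of adelic points of $Z$ which, for every torsor over $Z$ under a $K$-torus, lift to an adelic point of some Galois twist of that torsor.

We need the following form of Rosenlicht's lemma. The invertible functions on $\mathbb{G}_{\mathrm{m},\bar K}^n$ are the non-zero scalar multiples of characters. So a $K$-variety $Y$ with $\bar Y\cong\mathbb{G}_{\mathrm{m},\bar K}^n$ is a torsor under the $K$-torus with character lattice $\bar K[Y]^\times/\bar K^\times$, the action being determined by $\varphi(t\cdot y)=[\varphi](t)\,\varphi(y)$ for $\varphi\in\bar K[Y]^\times$. This structure is functorial in $Y$.

\begin{thm}\label{thm descent}
Let $Z$ be a homogeneous space satisfying \eqref{eq hyp}. If $Z(\AK)^\tor\neq\emptyset$, then $Z(K)\neq\emptyset$.
\end{thm}

\begin{proof}
Take $W$, $V$ and $T\to Q$ from Propositions \ref{prop W} and \ref{prop V}. It suffices to show that each $\alpha\in\Be(V)$ is orthogonal to some adelic point of $V$. Indeed, it is then orthogonal to all of them, so $V(\AK)^{\Be(V)}=V(\AK)\neq\emptyset$, and we conclude by Theorem \ref{thm inputs}(iii) and Proposition \ref{prop V}.

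Choose a finite extension $E/K$ that kills $\alpha$, and put $R:=(R_{E/K}\gm)/\gm$. The exact sequence
\[H^1(V,R)\xrightarrow{\ \partial\ }\br(V)\to\br(V_E)\]
gives an $R$-torsor $Y\to V$ with $\partial[Y]=\alpha$. As $\pic(\bar V)=0$, we have $\bar Y\cong\bar V\times\bar R$. By Rosenlicht's lemma, $Y$ is a torsor over $K$ under a torus $Q'$, which is an extension of $Q$ by $R$, compatibly with the actions of $R$ on $Y$ and of $Q$ on $V$. Therefore $Y\times_VW\to Z$ is a torsor under the torus $T':=Q'\times_QT$, which is an extension of $T$ by $R$.

By hypothesis, some twist of this torsor has an adelic point. Since $H^1(K,T)=0$, the twisting class comes from some $a\in H^1(K,R)$, and the twist is ${}_aY\times_VW$. Hence ${}_aY$ has an adelic point. If $(P_v)$ is its image in $V(\AK)$, then $\alpha(P_v)$ is the localization of $\partial(a)\in\br(K)$ for every $v$. By reciprocity, $(P_v)$ is orthogonal to $\alpha$.
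\end{proof}

\end{document}
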